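# Non-equilibrium fluctuations of Stefan–Maxwell systems coupled via a moving interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem around the solutions of a one-dimensional vapor deposition model, in which two Stefan–Maxwell systems exchange matter through a moving Butler–Volmer interface. The microscopic system is a row of $N$ atoms of $n$ species. Neighbours swap at rates that depend on their species, and the two atoms at the interface can change phase. This dynamics is of non-gradient type. For arbitrary positive rates and any smooth positive solution, however far from equilibrium, the concentrations and the film thickness deviate from that solution by a Gaussian field of size $N^{-1/2}$, when tested against smooth functions of space and time. The field solves the linearized model with explicit bulk and interface noises. Local equilibrium is not assumed at the initial time. The proof relies on a stability estimate in mass coordinates and a multiscale corrector at the interface.

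## 1 Introduction

In physical vapor deposition, a solid film grows from a surrounding vapor while the chemical species diffuse in both phases. Building on [1], Cancès, Cauvin-Vila, Chainais-Hillairet and Ehrlacher [4] describe this process in one dimension by two cross-diffusion systems separated by a moving point. In the vapor, the concentrations $c_i$ and the fluxes $J_i$ obey the Stefan–Maxwell law
$$
-\partial_xc_i=\sum_j\kappa_{ij}(c_jJ_i-c_iJ_j).\tag{1.1}
$$
Species $i$ enters the solid with the Butler–Volmer flux
$$
F_i=\sqrt{\beta_i^*}\,c_i^g-c_i^s/\sqrt{\beta_i^*}.\tag{1.2}
$$

Particle systems motivate several parts of this theory. The bulk equations of [1] come from a formal closure of a hopping model, and the dissipation potential attached to (1.2) in [4] comes from large deviation theory. This raises the question of how accurately a system of atoms follows the coupled model, and what the error looks like. For a film, that error is the variation of thickness and composition from one sample to another. We determine it for nearest-neighbour exchange dynamics.

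We first review earlier work. Weak solutions of the Stefan–Maxwell system are constructed in [13], and classical ones in [2, 10]. Bothe [3] recently obtained global strong solutions for three species. On the microscopic side, mixtures are typically *non-gradient*: the current across a bond is not the discrete gradient of a local function. Their hydrodynamic limits are studied with the method of Varadhan [20] and Quastel [18]; see [17] for unequal rates, [7] for convergence rates in a one-species model, and [16] for fluctuations at equilibrium. Seo [19] derived a Stefan–Maxwell system from two types of interacting Brownian particles.

Much less is known about fluctuations out of equilibrium, which are a long-standing problem of the field [14, Chapter 11]. The theorems of Chang and Yau [6] and of Jara and Menezes [12] concern gradient systems. For exclusion with bond disorder [11], and for stirring with equal rates [5], the mean density solves a linear equation. We know of no non-equilibrium central limit theorem for a non-gradient dynamics with a nonlinear hydrodynamic equation, even without an interface.

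The paper is organized as follows.

- Section 2 presents the models and the results. The main one is the central limit theorem (Theorem 2). It rests on a mean-square error bound of order $N^{-2/3}$ (Theorem 1).
- Section 3 estimates local nonlinear terms using only the crude bound $O(N)$ on the entropy.
- Section 4 introduces functionals whose drift is explicit (Lemma 5) and controls the concentrations at the interface (Lemma 6).
- Section 5 proves the theorems. One choice of test function gives Theorem 1. All nonlinear errors are then $O(N^{-2/3})=o(N^{-1/2})$, and a second choice gives Theorem 2.

Two ideas come from earlier work. Following a particle through its weighted rank is the lattice counterpart of the corrected positions of Grigorescu [9] and Seo [19]. The one-sided averaging in Lemma 4 is in the spirit of the second-order Boltzmann–Gibbs principle [8].

## 2 The coupled model and its fluctuations

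Sections 2.1 and 2.2 describe the continuous model and the particle system. Section 2.3 defines the limiting Gaussian field, and Section 2.4 states the results.

### 2.1 The continuous model

Let $n\ge2$, $\mathbf 1=(1,\dots,1)$, $\mathcal V_0=\mathbf 1^\perp$ and $\mathcal A=\{c\in\mathbb R_+^n:\mathbf 1\cdot c=1\}$. The phases are indexed by $\alpha\in\{s,g\}$, and $\alpha'$ denotes the other phase. Each has a symmetric matrix $\kappa^\alpha$ with zero diagonal and positive off-diagonal entries. We omit $\alpha$ when working in one phase. For $c,z,\xi\in\mathbb R^n$, set
$$
(B(c)z)_i=\sum_j\kappa_{ij}(c_jz_i-c_iz_j),\qquad\text{so that}\qquad (B(c)^T\xi)_i=\sum_j\kappa_{ij}c_j(\xi_i-\xi_j).
$$
Note that $B(c)z=-B(z)c$ and $B(c)^T\mathbf 1=0$.

The exchange coefficients $\lambda_i^\alpha$ are either all positive or all zero. For $z=(z^s,z^g)\in\mathbb R^{2n}$, set
$$
(\Lambda z)_i^\alpha=\lambda_i^{\alpha'}z_i^{\alpha'}-\lambda_i^\alpha z_i^\alpha .
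$$

In each phase, $x$ is the distance to the adjacent wall and $X^\alpha$ is the thickness of the phase, with $X^s+X^g=1$. Let $c_\Gamma\in\mathbb R^{2n}$ collect the two traces at the interface. The model is
$$
\begin{aligned}
&\partial_tc+\partial_xJ=0,\quad B(c)J=-\partial_xc,\quad c\in\mathcal A,\ J\in\mathcal V_0&&\text{for }0<x<X^\alpha,\\
&J=0\ \text{ at }x=0,\qquad -J+\dot X^\alpha c=F^\alpha\ \text{ at }x=X^\alpha,\\
&F=\Lambda c_\Gamma,\qquad \dot X^\alpha=\mathbf 1\cdot F^\alpha .
\end{aligned}\tag{2.1}
$$
For $\lambda_i^g=1/\lambda_i^s=\sqrt{\beta_i^*}$, this is the model of [4] with the law (1.1) in both phases. For $\lambda=0$, it consists of two independent Stefan–Maxwell systems with no-flux conditions.

**(A1)** We are given a solution of (2.1) on $[0,T]$ that is $C^\infty$ up to the boundary in each phase, with $X^\alpha>0$ and all $c_i>0$.

We set
$$
v^\alpha(t,x)=\int_0^xc^\alpha(t,x')\,dx',\qquad m^\alpha(t)=v^\alpha(t,X^\alpha(t)),
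$$
so that $\partial_tv=-J$ and $\dot m=F$. We extend $c^\alpha$, and with it $v^\alpha$ and $J^\alpha=-\partial_tv^\alpha$, to $x\in\mathbb R$. The extension of $c^\alpha$ is chosen smooth, $\mathcal A$-valued, bounded below, and with bounded derivatives.

### 2.2 The particle system

A configuration is a row of $N$ atoms. The first $K^s$ form the solid and the other $K^g=N-K^s$ form the gas. It evolves as a Markov chain with two kinds of jumps.

- **Swaps.** Neighbouring atoms of species $i\ne j$ in the same phase $\alpha$ exchange places at rate $N^2/\kappa^\alpha_{ij}$.
- **Phase changes.** The atom of phase $\alpha$ next to the interface, if of species $i$, joins the other phase at rate $N\lambda_i^\alpha$. The atom stays in place and the interface moves by one site.

The chain is reversible for the probability $\pi$ that gives a configuration a weight proportional to the product of $\lambda_i^g/\lambda_i^s$ over its solid atoms. If $\lambda=0$, we take $\pi$ uniform. In both cases $\pi$ is invariant under swaps, and $\min\pi\ge e^{-CN}$.

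Let $b_k^\alpha\in\{e_1,\dots,e_n\}$ indicate the species of the $k$-th atom counted from wall $\alpha$. Let $v^{N,\alpha}$ be the piecewise affine function with $v^{N,\alpha}(k/N)=N^{-1}\sum_{l\le k}b_l^\alpha$. We set
$$
X^{N,\alpha}=K^\alpha/N,\qquad m^{N,\alpha}=v^{N,\alpha}(X^{N,\alpha}),\qquad w=v^N-v,\qquad \mu=m^N-m .
$$
Then $w^\alpha$ takes values in $\mathcal V_0$, and $X^{N,\alpha}-X^\alpha=\mathbf 1\cdot\mu^\alpha$.

**(A2)** Initially $K^s=\lfloor NX^s(0)\rfloor$, and for $1\le k_1\le k_2\le K^\alpha$,
$$
\mathbb E\Big|\sum_{k=k_1}^{k_2}\big(b_k^\alpha-c^\alpha(0,k/N)\big)\Big|^2\le C(k_2-k_1+1).
$$

This holds for independent atoms with laws $c^\alpha(0,k/N)$. It also holds for deterministic configurations with $|w(0)|\le C/N$.

### 2.3 The linearized model

Linearizing (2.1) and adding noise gives a system for $W^\alpha(t,x)\in\mathcal V_0$ and $M(t)\in\mathbb R^{2n}$:
$$
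\begin{aligned}
&\partial_t(B(c)W)+\partial_x(B(J)W)=\partial_x^2W+\zeta,\\
&W=0\ \text{ at }x=0,\qquad W=M^\alpha-(\mathbf 1\cdot M^\alpha)c\ \text{ at }x=X^\alpha,\\
&\dot M=\Lambda\mathsf t+\zeta_\Gamma,\qquad \mathsf t^\alpha=\big(\partial_xW+(\mathbf 1\cdot M^\alpha)\partial_xc\big)(X^\alpha).
\end{aligned}\tag{2.2}
$$
The noises are
$$
\zeta_i=\sum_{j\ne i}\sqrt{2\kappa_{ij}c_ic_j}\,\zeta_{ij},\qquad
\zeta^s_{\Gamma,i}=-\zeta^g_{\Gamma,i}=\sqrt{\lambda_i^sc^s_{\Gamma,i}+\lambda_i^gc^g_{\Gamma,i}}\;\zeta_i^0 .
$$
Here $\zeta_{ij}^\alpha=-\zeta_{ji}^\alpha$. The $\zeta^\alpha_{ij}$, $i<j$, are space-time white noises, the $\zeta^0_i$ are white noises in time, and all are independent.

We interpret (2.2) by transposition. Define
$$
\mathcal P\xi=B(c)^T\partial_t\xi+B(J)^T\partial_x\xi+\partial_x^2\xi,\qquad
\mathcal T\xi=\big(-\partial_x\xi+(c\cdot\partial_x\xi)\mathbf 1+B(F)^T\xi\big)(X).
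$$
At the interface, $B(c)F=\partial_xc$. Hence, for smooth data and $\xi(t,0)=0$, integration by parts gives
$$
\frac{d}{dt}\int_0^X\xi\cdot B(c)W=\int_0^X(W\cdot\mathcal P\xi+\xi\cdot\zeta)+\xi(X)\cdot\mathsf t+\mathcal T\xi\cdot M .
$$

A *test pair* $(f,h)$ consists of smooth $\mathbb R^n$-valued functions $f^\alpha$, compactly supported in $\{0<t<T,\ 0<x<X^\alpha\}$, and of $h\in C_c^\infty((0,T);\mathbb R^{2n})$. The adjoint problem is
$$
\begin{aligned}
&\mathcal P\xi^\alpha+f^\alpha=0,\qquad \xi^\alpha(t,0)=0,\qquad \xi_i^\alpha(t,X^\alpha)=\lambda_i^\alpha(p_i^\alpha-p_i^{\alpha'}),\\
&\dot p^\alpha+\mathcal T\xi^\alpha+h^\alpha=0,\qquad \xi(T)=0,\quad p(T)=0 .
\end{aligned}\tag{2.3}
$$
The first line is understood in $\mathbb R^n/\mathbb R\mathbf 1$. The operator $\mathcal T$ is well defined on this quotient.

**Lemma 1.** *Problem (2.3) has a unique smooth solution.*

*Proof.* The matrix $B(c)^T$ is self-adjoint for the scalar product with weights $c_i$. Its quadratic form is $\sum_{i<j}\kappa_{ij}c_ic_j(\xi_i-\xi_j)^2$, so its eigenvalues on the quotient are positive.

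Reverse time and rescale each phase to $(0,1)$. For given $p$, we obtain a Dirichlet problem for a parabolic system. The compatibility conditions hold because the sources vanish near $T$. By Schauder theory [15, Chapter VII, §10], $p\in C^{1+a/2}$ with $0<a<1$ gives $\xi\in C^{2+a,1+a/2}$, hence $\mathcal T\xi\in C^{(1+a)/2}$.

The map $p\mapsto\int_t^T(\mathcal T\xi+h)$ therefore gains half a derivative. It is a contraction on time intervals of a fixed small length, and we solve on successive intervals. Higher-order Schauder estimates give smoothness. ∎

We choose the $\mathcal V_0$-valued representative of $\xi$ and set
$$
\mathcal O(W,M)=\sum_\alpha\int_0^T\!\!\int_0^{X^\alpha}f\cdot W+\int_0^Th\cdot M,\qquad
\mathcal I(W,M)=\Big[\sum_\alpha\int_0^{X^\alpha}\xi\cdot B(c)W+p\cdot M\Big]_{t=0}.
$$
The solution of (2.2) is defined by
$$
\mathcal O(W,M)-\mathcal I(W,M)=\sum_\alpha\iint\xi\cdot\zeta+\int p\cdot\zeta_\Gamma
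$$
for every test pair. The right-hand side is a centred Gaussian variable with variance
$$
\Sigma^2=\int_0^T\Big[\sum_\alpha\int_0^{X^\alpha}\sum_{i,j}\kappa_{ij}c_ic_j(\xi_i-\xi_j)^2\,dx+\sum_i(\lambda_i^sc^s_{\Gamma,i}+\lambda_i^gc^g_{\Gamma,i})(p_i^s-p_i^g)^2\Big]dt .\tag{2.4}
$$

### 2.4 Main results

**Theorem 1 (Error bound).** *Under (A1) and (A2),*
$$
\sup_{0\le t\le T}\mathbb E\Big[|\mu(t)|^2+\sum_\alpha\|w^\alpha(t)\|^2_{L^2(0,X^\alpha(t))}\Big]\le CN^{-2/3}.
$$

**Theorem 2 (Non-equilibrium fluctuations).** *Under (A1) and (A2), for every test pair, the variable*
$$
\sqrt N\,\big(\mathcal O(w,\mu)-\mathcal I(w,\mu)\big)
$$
*converges in law to $\mathcal N(0,\Sigma^2)$. It is asymptotically independent of the initial configuration.*

*Consequently, suppose that $\sqrt N(w,\mu)(0)$ converges in law in $L^2\times\mathbb R^{2n}$. Then $\sqrt N(w,\mu)$ converges in law, jointly for any finite family of test pairs, to the solution of (2.2) with that initial law and independent noises.*

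**Remark 1 (Observables).** Taking $f=-\partial_x\varphi$ gives the concentration fluctuations tested against $\varphi$. Taking $f=0$ and $h=(h_0\mathbf 1,0)$ gives the thickness fluctuations $\int h_0\,(X^{N,s}-X^s)\,dt$.

For $\lambda>0$, the order $N^{-1/2}$ is exact. Indeed, $\Sigma=0$ forces $\xi=0$ and $p^s=p^g$. By (2.3), this gives $f\in\mathbb R\mathbf 1$ and $h^s=h^g$, so the observable involves only conserved quantities.

**Remark 2 (The solid phase).** A mean-field closure of the swap dynamics gives the size-exclusion system of [1, 4], with coefficients $r_{ij}=1/\kappa_{ij}$. There a dilute species $i$ has diffusivity $\sum_jc_jr_{ij}$, whereas in (2.1) it has diffusivity $(\sum_jc_j/r_{ij})^{-1}$. The two systems coincide only when all the rates are equal. Our theorems concern (2.1), and do not cover a size-exclusion solid with unequal rates.

## 3 Local averages

This section reduces products of neighbouring occupation variables to squares of local averages. Constants may depend on the coefficients, the solution, the constant in (A2) and the test functions, but not on $N$.

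### 3.1 Definitions and elementary bounds

From now on, norms of $w$ are taken on the microscopic phase $(0,X^N)$. The function $w$ is uniformly Lipschitz in $x$, and
$$
w(X^N)=\mu-(\mathbf 1\cdot\mu)\,c(X)+O(|\mu|^2).\tag{3.1}
$$
Thus $|w|\le C|\mu|$ between $X$ and $X^N$, and exchanging these endpoints in an integral of $w$ costs $O(|\mu|^2)$.

Let $\varepsilon=N^{-1/3}$ and $\hat b_k=b_k-c(t,k/N)$. In a phase with $K$ atoms, define $G_0=0$ and, for $1\le k\le K$,
$$
L_k=\min\Big\{N\varepsilon,\ 1+\frac{K-k}2\Big\},\qquad \gamma_k=\frac{G_{k-1}}{L_k},\qquad G_k=G_{k-1}-\gamma_k+\hat b_k .\tag{3.2}
$$
So $\gamma_k$ is a moving average of the preceding values of $\hat b$, over a range that shrinks near the interface. Since $0\le L_k-L_{k+1}\le1/2$, induction gives $|G_k^i|\le2L_k$. It follows that
$$
|\gamma^i_k|\le3,\qquad |G_{k-1}|\le N\varepsilon|\gamma_k|,\qquad |\gamma_{k+1}-\gamma_k|\le\frac C{L_k},\qquad \frac1N\sum_k\frac1{L_k}\le C\varepsilon^2 .\tag{3.3}
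$$

We measure the error by
$$
\mathcal E=|\mu|^2+\sum_\alpha\|w^\alpha\|_2^2,\qquad
\mathcal Q=\sum_\alpha\frac1N\sum_k|\gamma^\alpha_k|^2,\qquad
R=\varepsilon+|\mu|+\sum_\alpha\|w^\alpha\|_\infty .
$$
For a real sequence $\theta$, write $[\theta]^2=N\sum_k(\theta_{k+1}-\theta_k)^2$.

**Lemma 2.**

1. *For every $\nu>0$, $R^2\le\nu\mathcal Q+C_\nu(\mathcal E+\varepsilon^2)$.*
2. *If $\|\theta\|_\infty+\varepsilon[\theta]\le CR$, then $N^{-1}\sum_k\theta_k\hat b_k=O(R^2+R\sqrt{\mathcal Q})$.*
3. *$\mathbb E[\mathcal E(0)+\mathcal Q(0)]\le C\varepsilon^2$.*

*Proof.* Summing (3.2) shows that $w$ differs by $O(\varepsilon)$ from the primitive $w^\sharp$ of the step function $\gamma$. Since $\|w^\sharp\|_\infty^2\le2\|w^\sharp\|_2\sqrt{\mathcal Q}$, the first claim follows.

For the second, insert $\hat b_k=\gamma_k+G_k-G_{k-1}$ and sum by parts. We have $G_K=O(1)$, and
$$
\frac1N\sum_k|G_k||\theta_{k+1}-\theta_k|\le\varepsilon[\theta]\sqrt{\mathcal Q}.\tag{3.4}
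$$

For the third, (A2) gives $\mathbb E\,\mathcal E(0)\le C/N$. Moreover, $G_k=\sum_{l\le k}\omega_l\hat b_l$ with $0\le\omega_1\le\dots\le\omega_k=1$ and $\sum_l\omega_l\le2L_k$. So $G_k$ is a convex combination of the sums $\hat b_l+\dots+\hat b_k$, whose mean length is $\sum_l\omega_l$. By (A2), $\mathbb E|G_k|^2\le CL_k$, and (3.3) concludes. ∎

### 3.2 Replacement estimates

Fix $a_0>0$ smaller than $\frac12\min_{\alpha,i,t}m_i^\alpha(t)$, and let
$$
\sigma=T\wedge\inf\{t:|\mu(t)|\ge a_0\}.
$$
Pointwise estimates below are meant for configurations with $|\mu|<a_0$, a condition that swaps preserve.

**Definition 1.** A function $V$ of time and configuration is a *remainder* if, for every $\nu>0$, there is $C_\nu$ such that for all $N$ and $t\le T$,
$$
\mathbb E\Big|\int_0^{t\wedge\sigma}V\Big|\le\nu\,\mathbb E\,\mathcal E(t\wedge\sigma)+\mathbb E\int_0^{t\wedge\sigma}(\nu\mathcal Q+C_\nu\mathcal E)+C_\nu\varepsilon^2 .
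$$
We write $V\simeq V'$ when $V-V'$ is a remainder.

By Lemma 2, every function that is $O(R^2+R\sqrt{\mathcal Q})$ is a remainder.

**Lemma 3.** *Let $\Theta_k$, $k<K$, be uniformly bounded functions of time and configuration. Assume that swapping atoms $k$ and $k+1$ changes $\Theta_k$ by $O(N^{-2})$. Set*
$$
V=\sum_{k<K}\Theta_k(b^j_{k+1}-b^j_k),\qquad U=\frac1N\sum_{k<K}\Theta_k^2 .
$$
*Then, for $0<A\le N$ and every random time $\sigma'\le T$,*
$$
\mathbb E\Big|\int_0^{\sigma'}V\Big|\le A\,\mathbb E\int_0^{\sigma'}U+\frac CA .
$$

*Proof.* Symmetrizing $\Theta_k$ changes $V$ and $AU$ by $O(1/N)$. We may therefore assume that $\Theta_k$ is invariant under its swap.

Let $\varrho$ be a probability density with respect to $\pi$, and let $\varrho^k$ be its image under that swap. Then
$$
\pi(V\varrho)=\tfrac12\sum_k\pi\big(\Theta_k(b^j_{k+1}-b^j_k)(\varrho-\varrho^k)\big).
$$
Let $\mathscr D$ be the Dirichlet form of the chain. Factoring $\varrho-\varrho^k$ as a difference of squares and applying the Cauchy–Schwarz inequality gives
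$$
|\pi(V\varrho)|\le A\,\pi(U\varrho)+\frac{C_1}{AN}\,\mathscr D(\sqrt\varrho).
$$

The Feynman–Kac bound [14, Appendix 1, §7] states that, for a reversible chain and a bounded potential $\mathcal W$,
$$
\log\mathbb E_\pi e^{\int_0^t\mathcal W}\le\int_0^t\sup_\varrho\big\{\pi(\mathcal W\varrho)-\mathscr D(\sqrt\varrho)\big\}.
$$
Hence
$$
\mathbb E_\pi\exp\Big(\frac{AN}{C_1}\int_0^t(\pm V-AU)\Big)\le1 .
$$
The law of our process has density at most $e^{CN}$ with respect to the stationary law. Sum over both signs and over a time grid of mesh $N^{-3}$. By Jensen's inequality, the expected maximum of $\int_0^t(\pm V-AU)$ over the grid is at most $C/A$. Between grid points, this integral changes by $O(N^{-2})$. ∎

Call a weight $\theta$ *admissible* if it satisfies the following conditions:

- $\|\theta\|_\infty\le C$ and $\varepsilon[\theta]\le CR$;
- swapping atoms $k+1$ and $k+2$ changes $\theta_k$ by $O(N^{-2}\varepsilon^{-1})$.

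Any fixed smooth function of $(t,k/N,v^N(k/N))$ is admissible.

**Lemma 4.** *For an admissible weight,*
$$
\frac1N\sum_{k<K}\theta_k\hat b_k^i\hat b_{k+1}^j\simeq\frac1N\sum_{k<K}\theta_k\gamma_k^i\hat b_{k+1}^j .\tag{3.5}
$$
*Moreover, with $\rho_k=1-\frac{L_{k+1}}{2L_k}(L_k-L_{k+1})\in[\frac34,1]$,*
$$
\frac1N\sum_{k<K}\theta_k\hat b_k^i\hat b_{k+1}^i\simeq\frac1N\sum_{k<K}\theta_k\rho_k(\gamma_{k+1}^i)^2 .\tag{3.6}
$$

*Proof.* The two sides of (3.5) differ by $N^{-1}\sum_k\theta_k(G^i_k-G^i_{k-1})\hat b^j_{k+1}$. By summation by parts, (3.3) and (3.4), this equals
$$
\sum_{k\le K-2}\frac{\theta_kG_k^i}N\,(b^j_{k+1}-b^j_{k+2})+O\big(R\sqrt{\mathcal Q}+N^{-1}\big).
$$
The variable $G_k$ does not depend on atoms $k+1$ and $k+2$. So Lemma 3 applies, with the coefficients set to zero when $|\mu|\ge a_0$, and $U\le C\varepsilon^2\mathcal Q$. Taking $A$ to be a small multiple of $\nu\varepsilon^{-2}$ proves (3.5).

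Now let $i=j$ and drop this index. By (3.3), replacing $\gamma_k$ by $\gamma_{k+1}$ on the right of (3.5) costs $O(\varepsilon^2)$. By (3.2),
$$
\gamma_{k+1}\hat b_{k+1}=\gamma_{k+1}^2+\frac{G_{k+1}^2-G_k^2}{2L_{k+1}}+O\Big(\frac1{L_{k+1}}\Big).
$$
Multiply by $\theta_k/N$ and sum the middle term by parts. The increments of $1/L_k$ give the correction $(\rho_k-1)\gamma_{k+1}^2$. The increments of $\theta$ are controlled by (3.4), since $|G_k|\le2L_k$. The boundary terms are $O(1/N)$. ∎

## 4 Lagrangian functionals

We label each atom by its rank within its species. Section 4.1 computes the drift of functionals built from these labels. Section 4.2 controls the interface, and Section 4.3 linearizes the drift.

Write $\mathcal G=\mathcal G_0+\mathcal G_\Gamma$. Here $\mathcal G_0$ is $\partial_t$ plus the generator of the swaps, and $\mathcal G_\Gamma$ is the generator of the phase changes. Set
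$$
\tau^\alpha=b^\alpha_{K^\alpha}-c_\Gamma^\alpha\in\mathcal V_0 .
$$
The jump rates give $\mathcal G\mu=\Lambda\tau$.

### 4.1 The drift

Work in one phase. Let $x_i(t,\cdot)$ be the inverse of $v_i(t,\cdot)$, and set
$$
P_i(t,y)=c_i(t,x_i(t,y)),\qquad \Phi_i(t,y)=\sum_j\kappa_{ij}v_j(t,x_i(t,y)).
$$
We have $\partial_tx_i=J_i/c_i$. Therefore $\partial_t\Phi_i=(B(c)J)_i/c_i$, while $\partial_yP_i=\partial_xc_i/c_i$. The Stefan–Maxwell law becomes
$$
\partial_t\Phi_i+\partial_yP_i=0\qquad\text{for }0\le y\le m_i(t).\tag{4.1}
$$

For $z\in\mathbb R^n$, define $d_i(t,z)=\Phi_i(t,z_i)-\sum_j\kappa_{ij}z_j$. This function vanishes along the curve $v(t,\cdot)$, and
$$
d_i(t,v+z)=\frac{(B(c)z)_i}{c_i}+O(|z|^2).\tag{4.2}
$$
For smooth functions $\psi_i(t,y)$ with $\psi_i(t,0)=0$, define
$$
Z_\psi=\sum_i\int_0^{X^N}\psi_i(t,v_i^N)\,d_i(t,v^N)\,dv_i^N .
$$
A prime denotes $\partial_y$. We write $y_k^i=v_i^N(k/N)$ and $\|\psi\|_*=\|\psi\|_\infty+\|\psi'\|_\infty+\|\psi''\|_{L^1}$, with norms taken on $(0,1)$.

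**Lemma 5.** *Up to errors $O(\|\psi\|_\infty|\mu|^2+\|\psi\|_*/N)$,*
$$
\mathcal G_0Z_\psi=Z_{\partial_t\psi}-\sum_i\frac1N\sum_{k<K}\psi_i'(y^i_k)\,b_k^i\big(b_{k+1}^i-P_i(y_k^i)\big)+\sum_i\psi_i(m_i^N)\big(b_K^i-P_i(m_i^N)\big),\tag{4.3}
$$
$$
\mathcal G_\Gamma Z_\psi=\sum_i(F+\Lambda\tau)_i\,\psi_i(m_i^N)\,d_i(m^N).\tag{4.4}
$$

*Proof.* Let $i_k$ be the species of atom $k$. Let $\psi_{[k]}$ be the mean of $\psi_{i_k}$ over the label interval $(y^{i_k}_{k-1},y^{i_k}_k)$. Since $\kappa_{ii}=0$,
$$
Z_\psi=\sum_i\int_0^{m_i^N}\psi_i\Phi_i\,dy-\frac1{N^2}\sum_{k\le K}\psi_{[k]}\sum_{l<k}\kappa_{i_ki_l}.
$$
Atoms keep their labels when they swap. A swap of atoms $k$ and $k+1$ therefore changes $Z_\psi$ by exactly
$$
\frac{\kappa_{i_ki_{k+1}}}{N^2}\big(\psi_{[k+1]}-\psi_{[k]}\big).\tag{4.5}
$$
Its rate is $N^2/\kappa_{i_ki_{k+1}}$, so the friction coefficient cancels. The swaps contribute
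$$
\sum_{k:\,i_k\ne i_{k+1}}(\psi_{[k+1]}-\psi_{[k]})=\psi_{[K]}-\psi_{[1]}-\sum_{k:\,i_k=i_{k+1}}(\psi_{[k+1]}-\psi_{[k]}).
$$
Up to $O(\|\psi\|_*/N)$, this equals
$$
\sum_i\psi_i(m_i^N)b_K^i-\sum_i\frac1N\sum_{k<K}\psi_i'(y_k^i)b_k^ib_{k+1}^i .
$$

The time derivative is $Z_{\partial_t\psi}+\sum_i\int_0^{m_i^N}\psi_i\,\partial_t\Phi_i\,dy$. Beyond $m_i$, the left-hand side of (4.1) is $O(y-m_i)$. So we may replace $\partial_t\Phi_i$ by $-\partial_yP_i$, at a cost $O(\|\psi\|_\infty|\mu|^2)$. Integrating by parts and passing to a Riemann sum gives (4.3).

Adding or removing an atom of species $i$ changes $Z_\psi$ by $\pm N^{-1}\psi_i(m_i^N)d_i(m^N)+O(\|\psi\|_*N^{-2})$. The difference of the two rates is $N(F+\Lambda\tau)_i$. This gives (4.4). ∎

### 4.2 Control of the traces

The quantities $\mathcal E$ and $\mathcal Q$ do not control $\tau$. We remove products of $\mu$ and $\tau$ with a corrector that involves all the scales between $\varepsilon$ and $1$.

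**Lemma 6.** *For every smooth function $S:[0,T]\to\mathbb R^{2n\times2n}$, the product $\mu\cdot S\tau$ is a remainder.*

*Proof.* **Step 1: boundary layers.** Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Choose integers $l_0,l_1$ with $2^{-l_0}<a_0$ and $2^{-l_1}\le\varepsilon<2^{1-l_1}$. The integer $l_0$ will depend on $\nu$, and we may assume that $N$ is large enough that $l_1>l_0$.

For $l_0\le l\le l_1$, define $Z_l\in\mathbb R^{2n}$ as follows. Its component $(\alpha,i)$ is $Z_\psi$ in phase $\alpha$, where $\psi_j=0$ for $j\ne i$ and
$$
\psi_i(y)=\chi_l(y):=\chi\big(2^l(m_i^N-y)\big).
$$
The measure $\chi_l(v_i^N)\,dv_i^N$ has mass at most $2^{-l}$ and density at most $1$. Since $|d_i(v^N)|\le C|w|$,
$$
|Z_l|\le C\min\big\{2^{-l}R,\ 2^{-l/2}\sqrt{\mathcal E}\big\}.\tag{4.6}
$$
A swap changes $Z_l$ by $O(N^{-2})$. A phase change alters it by $O(R/N)$, because $\|\chi_l'\|_{L^1}\le C$.

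Swaps leave $m^N$ fixed, so (4.3) applies, with $\|\chi_l\|_*\le C/\varepsilon$. We obtain, uniformly in $l$,
$$
\mathcal GZ_l=\tau-I_l+O(R),\qquad I_l^{\alpha,i}=\frac1N\sum_{k<K}\chi_l'(y_k^i)\,b_k^i\,\hat b_{k+1}^i .\tag{4.7}
$$

**Step 2: the corrector.** Set $S_{l_0}=-S^T\Lambda$ and $S_{l+1}=-S_l^T$, and define
$$
\mathcal C=\mu\cdot SZ_{l_0}+\sum_{l_0\le l<l_1}Z_l\cdot S_lZ_{l+1}.
$$
By (4.6), $|\mathcal C|\le C2^{-l_0/2}\mathcal E$ with $C$ independent of $l_0$. We fix $l_0$ so that $|\mathcal C|\le\nu\mathcal E$. Later constants may depend on $l_0$.

Apply the product rule to $\mathcal C$, using (4.7) and $\mathcal G\mu=\Lambda\tau$. The terms containing $\tau$ telescope:
$$
\mu\cdot S\tau-Z_{l_0}\cdot S_{l_0}\tau+\sum_{l_0\le l<l_1}\big(Z_l\cdot S_l\tau-Z_{l+1}\cdot S_{l+1}\tau\big)=\mu\cdot S\tau-Z_{l_1}\cdot S_{l_1}\tau .
$$
The last term is $O(\varepsilon R)$. The quadratic covariations contribute $O(N^{-1}\log N)$. The errors in (4.7) and the time derivatives of the matrices contribute $O(R^2)$, by (4.6). Hence
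$$
\mathcal G\mathcal C=\mu\cdot S\tau-\sum_lY_l\cdot I_l+O(R^2),\qquad Y_l=\frac{\partial\mathcal C}{\partial Z_l},\quad |Y_l|\le C2^{-l}R .\tag{4.8}
$$

**Step 3: the bulk terms.** Fix a component $(\alpha,i)$. Its contribution to $\sum_lY_l\cdot I_l$ is
$$
\frac1N\sum_{k<K}\theta_kb_k^i\hat b^i_{k+1},\qquad\theta_k=\sum_lY^{\alpha,i}_l\chi_l'(y_k^i).
$$
The supports of the functions $\chi_l'$ have disjoint interiors, and $y^i_{k+1}-y^i_k\in\{0,1/N\}$. Therefore
$$
\|\theta\|_\infty\le CR,\qquad[\theta]^2\le CR^2\sum_l2^l\le CR^2/\varepsilon .
$$
A swap changes $Y_l$ by $O(N^{-2})$, so $\theta$ is admissible.

Split $b_k^i=c_i(k/N)+\hat b_k^i$. The first part gives a remainder by Lemma 2. By (3.5), the second gives $O(R\sqrt{\mathcal Q})$ plus a remainder. Thus $\sum_lY_l\cdot I_l$ is a remainder.

**Step 4: conclusion.** A swap changes $\mathcal C$ by $O(RN^{-2})$, and a phase change by $O(R/N)$. The total rates of these jumps are $O(N^3)$ and $O(N)$. The Dynkin martingale $\mathcal M$ of $\mathcal C$ therefore satisfies
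$$
\mathbb E|\mathcal M(t\wedge\sigma)|\le C\Big(\frac1N\,\mathbb E\int_0^{t\wedge\sigma}R^2\Big)^{1/2}\le\mathbb E\int_0^{t\wedge\sigma}R^2+\frac CN .
$$
Integrate (4.8) up to $t\wedge\sigma$. The bound $|\mathcal C|\le\nu\mathcal E$ and Lemma 2 give the inequality of Definition 1. ∎

### 4.3 Linearization of the drift

**Lemma 7.** *Let $\xi(t,x)$ be smooth with $\xi(t,0)=0$, and let $\psi_i(t,y)=\xi_i(t,x_i(t,y))$. Then*
$$
Z_\psi=\int_0^X\xi\cdot B(c)w\,dx+O(R^2+R\sqrt{\mathcal Q}),\tag{4.9}
$$
$$
\mathcal GZ_\psi\simeq\int_0^Xw\cdot\mathcal P\xi\,dx+\xi(X)\cdot\tau+\mathcal T\xi\cdot\mu-\sum_i\frac1N\sum_{k<K}\psi_i'(y^i_k)\rho_k(\gamma^i_{k+1})^2 .\tag{4.10}
$$

*Proof.* In the definition of $Z_\psi$, write $dv_i^N=c_i\,dx+dw_i$. By (4.2), the first part gives the integral in (4.9), up to $O(R^2)$. In the second part, the integrand is uniformly Lipschitz and is $O(R)$, so Lemma 2 applies. This proves (4.9).

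We next treat the terms of Lemma 5. Since $(\partial_t\psi_i)(t,v_i)=\partial_t\xi_i+(J_i/c_i)\partial_x\xi_i$, formula (4.9) gives
$$
Z_{\partial_t\psi}\simeq\int_0^Xw\cdot B(c)^T\Big(\partial_t\xi_i+\frac{J_i}{c_i}\partial_x\xi_i\Big)_i\,dx .\tag{4.11}
$$

In the sum over $k$ in (4.3), use
$$
b_k^i=c_i+\hat b_k^i,\qquad b^i_{k+1}-P_i(y_k^i)=\hat b^i_{k+1}-\frac{\partial_xc_i}{c_i}w_i+O(R^2),\qquad c_i\psi_i'(v_i)=\partial_x\xi_i .
$$
Terms in which $\hat b$ multiplies a uniformly Lipschitz function of size $O(R)$ are remainders, by Lemma 2. By (3.6), the term quadratic in $\hat b$ gives the last term of (4.10). What is left is
$$
-\sum_i\int_0^{X^N}\partial_x\xi_i\Big(\partial_xw_i-\frac{\partial_xc_i}{c_i}w_i\Big)
=-(\partial_x\xi\cdot w)(X^N)+\sum_i\int_0^{X^N}w_i\Big(\partial_x^2\xi_i+\frac{\partial_xc_i}{c_i}\partial_x\xi_i\Big).\tag{4.12}
$$
Inside the phase,
$$
\frac{\partial_xc_i}{c_i}=-\sum_j\kappa_{ij}c_j\Big(\frac{J_i}{c_i}-\frac{J_j}{c_j}\Big).
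$$
So the integrals in (4.11) and (4.12) add up to $\int_0^Xw\cdot\mathcal P\xi$, up to $O(R^2)$.

It remains to collect the boundary terms of (4.3), (4.4) and (4.12). Expand them in $\mu$, using (3.1) and (4.2). Products of $\mu$ and $\tau$ are remainders by Lemma 6. With all functions evaluated at $x=X$, we are left with
$$
\xi\cdot\tau-\partial_x\xi\cdot\big(\mu-(\mathbf 1\cdot\mu)c\big)+\sum_i\frac{\xi_i}{c_i}\big(F_i(B(c)\mu)_i-\mu_i\partial_xc_i\big).
$$
Since $\partial_xc=B(c)F$ there, the last bracket equals $c_i(B(F)\mu)_i$. The whole expression is therefore $\xi\cdot\tau+\mathcal T\xi\cdot\mu$. ∎

## 5 Proofs of the theorems

We apply Lemma 7 twice. The test function $\xi=x\mathbf 1$ gives the error bound, and the solution of the adjoint problem gives the fluctuations.

### 5.1 The error bound

For $\xi=x\mathbf 1$, we have $\psi_i=x_i$. Denote the corresponding functional by $\mathcal B$. Its linear part in (4.9) vanishes, and the next lemma shows that it is coercive up to a boundary term.

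**Lemma 8.** *In each phase, and for every configuration,*
$$
C^{-1}\|w\|_2^2-C|\mu|^2\le\mathcal B\le C\big(\|w\|_2^2+|\mu|^2\big).
$$

*Proof.* Fix $t$ and set $a_i(x)=x_i(v_i^N(x))$. Then $\mathcal B=\sum_{i<j}\kappa_{ij}\mathcal B_{ij}$, where $\mathcal B_{ij}$ is the integral along the curve $(a,a')=(a_i(x),a_j(x))$ of the form
$$
\vartheta=a\big(v_j(a)-v_j(a')\big)\,dv_i(a)+a'\big(v_i(a')-v_i(a)\big)\,dv_j(a').
$$
Let $H(a,a')=\int_{a'}^a(s-a')c_i(s)\,ds$, which is comparable to $(a-a')^2$. The forms $\vartheta$ and $H\,dv_j(a')$ have the same exterior derivative,
$$
(a-a')\,c_i(a)c_j(a')\,da\wedge da' ,
$$
and the coefficients of both vanish on the diagonal. Their difference is therefore the differential of a function that is $O((a-a')^2)$.

The curve starts at the origin and ends at distance $O(|\mu|)$ from the diagonal. Hence
$$
\mathcal B_{ij}=\int_0^{X^N}H(a_i,a_j)\,dv_j^N+O(|\mu|^2).
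$$
The same formula holds with $i$ and $j$ exchanged. Up to $O(|\mu|^2)$, it follows that $\mathcal B$ is comparable to $\sum_{i,j}\int(a_i-a_j)^2\,dv_j^N$. Since $\sum_jdv_j^N=dx$, this is comparable to
$$
\int_0^{X^N}\big(\max_ia_i-\min_ia_i\big)^2dx .
$$
Finally, $w_i=v_i(a_i)-v_i(x)$ and $\sum_iw_i=0$. Thus $\min_ia_i\le x\le\max_ia_i$, and $\max_ia_i-\min_ia_i$ is comparable to $|w|$. ∎

*Proof of Theorem 1.* By Lemma 8, for a large constant $A_0$, the functional
$$
\mathcal F=\mathcal B^s+\mathcal B^g+A_0|\mu|^2
$$
is comparable to $\mathcal E$. For $\xi=x\mathbf 1$ we have
$$
\mathcal P\xi=0,\qquad\mathcal T\xi=0,\qquad\xi\cdot\tau=0,\qquad\psi_i'=1/P_i\ge1 .
$$
Moreover, $\mathcal G|\mu|^2=2\mu\cdot\Lambda\tau+O(1/N)$ is a remainder by Lemma 6. So Lemma 7 gives
$$
\mathcal G\mathcal F\le-\tfrac34\mathcal Q+V,
$$
where $V$ is a remainder.

Apply Dynkin's formula at time $t\wedge\sigma$, with $\nu$ small in Definition 1, and use Lemma 2 for the initial value. This yields
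$$
\mathbb E\,\mathcal E(t\wedge\sigma)+\mathbb E\int_0^{t\wedge\sigma}\mathcal Q\le C\varepsilon^2+C\int_0^t\mathbb E\,\mathcal E(s\wedge\sigma)\,ds .
$$
By Gronwall's lemma,
$$
\sup_{t\le T}\mathbb E\,\mathcal E(t\wedge\sigma)+\mathbb E\int_0^\sigma\mathcal Q\le C\varepsilon^2 .\tag{5.1}
$$
In particular,
$$
\mathbb P(\sigma<T)\le a_0^{-2}\,\mathbb E|\mu(\sigma)|^2\le C\varepsilon^2 .
$$
Since $\mathcal E$ is bounded, the theorem follows. ∎

### 5.2 The central limit theorem

*Proof of Theorem 2.* By (5.1), every remainder satisfies
$$
\mathbb E\Big|\int_0^\sigma V\Big|\le CN^{-2/3}.\tag{5.2}
$$
Lemma 2 also gives $\mathbb E\int_0^\sigma(R+\sqrt{\mathcal Q})\le C\varepsilon$.

**Step 1: reduction to a martingale.** Let $(\xi,p)$ solve (2.3). Extend $\xi$ smoothly beyond the interface, keeping it zero near $t=T$, and define $\psi$ as in Lemma 7. Set
$$
\mathcal Z=Z^s_\psi+Z^g_\psi+p\cdot\mu .
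$$
We have $\mathcal G(p\cdot\mu)=\dot p\cdot\mu+p\cdot\Lambda\tau$, and
$$
p\cdot\Lambda\tau=-\sum_{\alpha,i}\lambda_i^\alpha(p_i^\alpha-p_i^{\alpha'})\tau_i^\alpha .
$$
By the boundary condition in (2.3), this cancels the terms $\xi(X)\cdot\tau$ in (4.10). Recall that $w^\alpha$ and $\tau^\alpha$ take values in $\mathcal V_0$, so multiples of $\mathbf 1$ play no role. The other equations in (2.3) give
$$
\mathcal G\mathcal Z\simeq-\sum_\alpha\int_0^{X^\alpha}f\cdot w\,dx-h\cdot\mu+O(\mathcal Q).
$$

We have $\mathcal Z(T)=0$. By (4.9) and Lemma 2,
$$
\mathbb E\,|\mathcal Z(0)-\mathcal I(w,\mu)|\le C\varepsilon^2 .
$$
Let $\mathcal M$ be the Dynkin martingale of $\mathcal Z$. On the event $\{\sigma=T\}$, whose probability tends to one, (5.1) and (5.2) give
$$
\mathcal O(w,\mu)-\mathcal I(w,\mu)=\mathcal M(\sigma)+r_N,\qquad\mathbb E|r_N|\le CN^{-2/3}.\tag{5.3}
$$
Thus $\sqrt N\,r_N\to0$ in $L^1$.

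**Step 2: the quadratic variation.** By (4.5), a swap of species $i$ and $j$ at site $k$ changes $\mathcal Z$ by
$$
N^{-2}\kappa_{ij}\big((\xi_j-\xi_i)(t,k/N)+O(R)\big).
$$
A phase change of an atom of species $i$ alters it by $\pm N^{-1}\big(p_i^s-p_i^g+O(R)\big)$. Therefore
$$
\begin{aligned}
N\frac{d\langle\mathcal M\rangle}{dt}={}&\sum_\alpha\frac1N\sum_{k<K^\alpha}\sum_{i,j}\kappa_{ij}(\xi_i-\xi_j)^2\,b_k^ib_{k+1}^j\\
&+\sum_i(p_i^s-p_i^g)^2\sum_\alpha\lambda_i^\alpha\big(c^\alpha_{\Gamma,i}+\tau_i^\alpha\big)+O(R).
\end{aligned}
$$

In the first line, write $b=c+\hat b$. The terms linear in $\hat b$ are $O(R)$, by summation by parts. By (3.5), the quadratic term is $O(\sqrt{\mathcal Q})$ plus a remainder. After integration in time, we may therefore replace $b_k^ib_{k+1}^j$ by $c_ic_j$.

For the second line, use (4.7) with a fixed $l=l_0$. The same two estimates show that $I_{l_0}$ is $O(R+\sqrt{\mathcal Q})$ plus a remainder. Also, $|Z_{l_0}|\le C\sqrt{\mathcal E}$, and the martingale part of $Z_{l_0}$ has variance $O(1/N)$. For any smooth function $q(t)$, Dynkin's formula for $q\cdot Z_{l_0}$ now gives
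$$
\mathbb E\Big|\int_0^\sigma q\cdot\tau\,dt\Big|\le C\varepsilon .
$$
Hence $N\langle\mathcal M\rangle(\sigma)\to\Sigma^2$ in $L^1$, with $\Sigma^2$ given by (2.4).

**Step 3: conclusion.** The jumps of $\sqrt N\mathcal M$ are $O(N^{-1/2})$, and its predictable quadratic variation grows at a bounded rate. Let $\mathscr F_0$ be the $\sigma$-algebra generated by the initial configuration. For fixed $s\in\mathbb R$, Itô's formula and a third-order Taylor expansion give
$$
\mathbb E\Big[\exp\Big(is\sqrt N\mathcal M(\sigma)+\tfrac{s^2}2N\langle\mathcal M\rangle(\sigma)\Big)\Big|\,\mathscr F_0\Big]=1+O(N^{-1/2}).
$$
By Step 2,
$$
\mathbb E\big[e^{is\sqrt N\mathcal M(\sigma)}\,\big|\,\mathscr F_0\big]\to e^{-s^2\Sigma^2/2}\quad\text{in }L^1 .
$$
Together with (5.3), this proves the convergence and the asymptotic independence. All the objects depend linearly on $(f,h)$, so the joint convergence follows from the Cramér–Wold theorem. ∎

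## 6 Perspectives

Theorem 2 concerns observables averaged in time. We have not proved convergence at a fixed time, because the error in (4.9) involves $\mathcal Q$, which (5.1) controls only after time integration. Relatedly, we expect the mean-square error in Theorem 1 to be of order $N^{-1}$ rather than $N^{-2/3}$.

The results also require a smooth positive solution, and they stop before either phase disappears. Fluctuations near vacuum or at extinction are not covered. Finally, the cancellation of the friction coefficients in Lemma 5 uses the order of the atoms on a line, so higher dimensions will need another argument.
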